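# A short proof of the quasi-isometric classification of permutational lamplighters

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Dumoncel's quasi-isometric classification of permutational wreath products $E\wr_{G/M}G$. One explicit family of 1-cochains replaces the quasi-median geometry, and no earlier result on wreath products is used. A separate final section removes the coarse separation hypothesis altogether.

## 1. Statement and background

Throughout, $E,F$ are finite groups of orders $n,m\ge2$. The groups $G,H$ are finitely presented, and $M\lhd G$, $N\lhd H$ are finitely generated. Put $Q=G/M$ and $P=H/N$, and write $g\mapsto\bar g$ for both quotient maps.

A *quasi-isometry of pairs* $f:(G,M)\to(H,N)$ is a quasi-isometry $G\to H$ matching the $M$-cosets with the $N$-cosets up to uniformly bounded Hausdorff distance. Both $f$ and its quasi-inverse descend to the quotients, so $f$ induces a quasi-isometry $\beta:Q\to P$. It is *quasi-$\kappa$-to-one* if, for some $C$,
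$$\big|\,|\beta^{-1}Y|-\kappa|Y|\,\big|\le C|\partial Y|\qquad\text{for all finite }Y\subset P .$$
Here $\partial Y$ is the outer vertex boundary. We write $Y^{+K}$ for the $K$-neighbourhood of $Y$.

**Theorem.** *Assume that $Q$ is infinite.*

1. *If $Q$ is amenable, then $E\wr_QG$ and $F\wr_PH$ are quasi-isometric if and only if $n=k^r$ and $m=k^s$ for some positive integers $k,r,s$, and some quasi-isometry of pairs $(G,M)\to(H,N)$ induces a quasi-$\frac sr$-to-one map $Q\to P$.*
2. *If $Q$ is not amenable, they are quasi-isometric if and only if $n,m$ have the same prime divisors and there is a quasi-isometry of pairs $(G,M)\to(H,N)$.*

### Previous results

For $M=N=1$, the two-ended case is due to Eskin, Fisher and Whyte [EFW]. The one-ended case is due to Genevois and Tessera [GT1], with further proofs in [GT2, Ge].

Dumoncel [D, Theorem 1.3] (see also [D2]) proved the theorem for infinite $M,N$ under the following hypothesis.

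> **(S)** $G$ (resp. $H$) is not coarsely separable by any collection of subspaces that uniformly quasi-isometrically embed into $M$ (resp. $N$).

His proof lifts to a truncated presentation, builds a quasi-median model of it, proves an embedding theorem, and cones off cosets. It then invokes the rigidity and counting theorems of [GT1, GT2]. We know of no other proof.

### What is new

**Sections 2–4 give a short proof of Dumoncel's theorem.** We first show, by sliding a single loop, that quasi-isometries preserve the cosets of $M$. Integrating the cochains that detect this loop then replaces the embedding theorem. The classification of [GT1] for two one-ended base groups is reproved along the way. The only theorem quoted is the following.

> **Whyte's theorem** ([W]; in this form [GT3, Proposition 4.1]). A quasi-one-to-one quasi-isometry between connected graphs of bounded degree is at bounded distance from a bijection.

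These sections need only one consequence of (S): *$Q$ and $P$ have at most one end.* Indeed, $d(g,M)=d(\bar g,1)$. So if $Q\setminus B(1,L)$ has two infinite components, their preimages contain points arbitrarily far from $M$ that cannot be joined outside $M^{+L}$. Then $M$ itself coarsely separates $G$, contrary to (S).

**Section 5 removes (S).** It treats quotients with more than one end, quoting [EFW] for two ends and using a new argument for infinitely many. This answers [D, Question 7.6]. It also shows that lamplighters over a non-abelian free group can be quasi-isometric only if their lamp orders have the same prime divisors, which to our knowledge was not known.

*On the reading of (S).* Above, $M$ carries the metric induced from $G$. The proof of [D, Claim 3.9] treats this metric and the word metric of $M$ as equivalent. If $M$ is distorted and one uses its word metric, (S) may allow multi-ended quotients. The argument of [D] does not reach those, because the leaf preservation it relies on then fails, by the construction in [D, Example 4.9]. Section 5 covers them, so the theorem is proved here under either reading.

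### Borrowed ideas

Our cochains encode an observation from [GT2]: the state of the distant lamps when a given lamp is switched is stable under coarse homotopy. The comparison of four leaves in Proposition 5 is a form of the ladders of [GT2]. The divisibility count in Section 3 is from [GT1], and Section 4 streamlines constructions of [Dy, GT1]. Section 5 uses concentration of tree-valued maps (compare [Fu]) and a count in the spirit of Cooper's appendix to [FM].

## 2. Counters and fibres

Fix a finite generating set $S$ of $G$ containing a generating set of $M$, and use its image in $Q$. A *configuration* is a finitely supported map $c:Q\to\mathbb Z_n$. Let $\mathbb Z_n^A$ be the group of configurations supported in $A$, and let $\delta_x$ be the indicator of $x$.

Let $W$ be the graph with vertices $(c,g)$ and two kinds of edges. A *move* replaces $g$ by a neighbour in $G$. A *switch* changes the value $c(\bar g)$. This is a Cayley graph of $E\wr_QG$.

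- The *position* of $(c,g)$ is $\pi(c,g)=\bar g$.
- A *leaf* is a set $\{c\}\times G$. It is an isometric copy of $G$.
- A *fibre* is a set $\{c\}\times gM$. Fibres are connected. They are the orbits of the action $\mu(c,g)=(c,\mu g)$ of $M$ by graph automorphisms.

Let $X$ be the same graph built from the pair $(Q,1)$, a Cayley graph of $E\wr Q$. Its vertices are the fibres of $W$, and we write $[v]$ for the fibre of $v$. Paths project and lift, so $d_X([v],[w])$ is the distance in $W$ from $v$ to the fibre of $w$. Define $W'$ and $X'$ likewise from $m,H,N$.

We constantly use two elementary facts. If $d(v,w)\le t$, then the configurations of $v$ and $w$ agree outside $B(\pi v,t)$. Conversely, if $c=c'$ outside $B(\bar g,t)$, then the distance from $(c,g)$ to $(c',g)$ is bounded in terms of $t$.

Let $q:W\to W'$ be a quasi-isometry with quasi-inverse $q'$. Write $\lambda_v$ and $u(v)$ for the configuration and the position of $q(v)$. Choose $C$ so that adjacent vertices have images at distance at most $C$. The notation $a\approx b$ means $d(a,b)=O(1)$. Implied constants depend only on the groups, the quasi-isometry constants, and the radius $R$ below, which is chosen in terms of these.

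For $y\in P$ and a configuration $\eta$ vanishing on $B(y,R)$, define the **counter** $\omega_{y,\eta}$ on oriented edges of $W$ by
$$\omega_{y,\eta}(v,w)=\begin{cases}\lambda_w(y)-\lambda_v(y)&\text{if }\lambda_v=\eta\text{ outside }B(y,R),\\0&\text{otherwise.}\end{cases}$$
It takes values in $\mathbb Z_m$, and we extend it to paths by summation.

**Lemma 1.** *If $R$ is large enough, every counter $\omega=\omega_{y,\eta}$ has the following properties.*

(a) *If $\omega(v,w)\ne0$, then $[q(v)]\approx(\eta,y)$.*

(b) *$\omega(\gamma)=0$ for every loop $\gamma$ contained in a leaf.*

(c) *$\omega(\mu\gamma)=\omega(\gamma)$ for every loop $\gamma$ and every $\mu\in M$.*

*Proof.* (a) The lamp $y$ changes, so $d(u(v),y)\le C$. Also $\lambda_v=\eta$ outside $B(y,R)$.

(b) Let $l\ge4$ bound the relator lengths in a finite presentation of $G$ on $S$, and take $R\ge Cl$. We claim that $\omega$ vanishes on every loop in $W$ of length at most $l$. This is clear if $\lambda(y)$ is constant on the loop. Otherwise, join the images of consecutive vertices by geodesics. The resulting loop in $W'$ has length at most $R$ and visits position $y$, so it switches no lamp outside $B(y,R)$. Hence the sum defining $\omega$ either vanishes termwise or telescopes to zero.

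Loops of length two show that $\omega$ is antisymmetric. Every loop in a leaf is a product of conjugates of relator loops, so (b) follows.

(c) For each $g$ choose a path $\sigma_g$ in $gM$ from $g$ to $\mu g$. Join each vertex $(c,g)$ of $\gamma$ to $(c,\mu g)$ by $\{c\}\times\sigma_g$. An edge $e$ of $\gamma$, its translate $\mu e$, and the two joining paths form a loop. If $e$ is a move, this loop lies in a leaf. If $e$ is a switch, it bounds a ladder of 4-cycles, because the position is constant along $\sigma_g$. Either way $\omega$ vanishes on it. Now sum over $e$. ∎

**Proposition 2 (fibres are preserved).** *If $P$ is infinite, then $[q(\mu v)]\approx[q(v)]$ for all $v\in W$ and $\mu\in M$.*

*Proof.* Given a loop $(w_i)$ in $W'$, join the points $q'(w_i)$ consecutively by geodesics. Call the resulting loop in $W$ its *shadow*. The map $q$ sends the geodesic starting at $q'(w_i)$ into $B(w_i,K)$, where $K$ does not depend on $R$. Take $R\ge C+K$, large enough for Lemma 1.

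Let $y=u(v)$, and let $\eta$ be the part of $\lambda_v$ outside $B(y,R)$. Choose $z\in P$ at distance $R+1$ from $y$. Choose a path of $R+1$ moves leading from a vertex with position $z$ to $q(v)$. Walking back and forth along these moves, form the loop
$$[\text{go to }y,\ \text{add }\delta_y,\ \text{return}],\quad\text{add }\delta_z,\quad[\text{go to }y,\ \text{subtract }\delta_y,\ \text{return}],\quad\text{subtract }\delta_z .$$
Its shadow $\gamma$ has bounded length and passes through $q'q(v)\approx v$.

We compute $\omega_{y,\eta}(\gamma)$. Whenever $\lambda(y)$ changes along $\gamma$, the position $u$ is within $C$ of $y$. So $\lambda$ agrees outside $B(y,R)$ with the configuration of the corresponding $w_i$. The counter therefore records every change made during the first bracket. It records none during the second, where lamp $z$ has the wrong value. When $w_i$ has position $z$, the value $\lambda(y)$ equals that of lamp $y$ in $w_i$. Hence $\omega_{y,\eta}(\gamma)=1$.

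By Lemma 1(c), $\omega_{y,\eta}$ is nonzero on some edge of $\mu\gamma$. This edge is at bounded distance from $\mu v$. Lemma 1(a) gives $[q(\mu v)]\approx(\eta,y)\approx[q(v)]$. ∎

Since $Q$ is infinite, Proposition 2 applies to $q'$. If $P$ were finite, $q'(W')$ would lie near finitely many fibres, which is impossible because $X$ is infinite. So $P$ is infinite, and the proposition applies to $q$ too. Thus $q$ and $q'$ descend to Lipschitz maps
$$\bar q:X\to X',\qquad \bar q':X'\to X .$$
These are quasi-inverse to each other, so they are quasi-isometries.

Say that $\bar q$ *preserves positions* if $\pi\bar q\approx\beta\pi$ and $\pi\bar q'\approx\beta'\pi$ for some maps $\beta:Q\to P$ and $\beta':P\to Q$. Then $\beta$ and $\beta'$ are Lipschitz and quasi-inverse, hence quasi-isometries.

**Lemma 3.** *If $\bar q$ preserves positions, then $\beta$ is induced by a quasi-isometry of pairs $(G,M)\to(H,N)$.*

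*Proof.* Let $f(g)$ be the $H$-coordinate of $q(0,g)$. Then $f$ is Lipschitz and $\overline{f(g)}\approx\beta(\bar g)$. By Proposition 2 for $q$ and $q'$, the set $f(gM)$ is at bounded Hausdorff distance from $f(g)N$. Since $\beta$ is coarsely onto, every $N$-coset is at bounded Hausdorff distance from some $f(gM)$. In particular $f$ is coarsely onto.

Let $t=d(f(g),f(g'))$. Since $\beta$ is a quasi-isometry, some $g''\in gM$ satisfies $d(g',g'')=O(t+1)$. Then $d(f(g),f(g''))=O(t+1)$. The vertex $q(0,g'')$ is at bounded distance from the leaf of $q(0,g)$, so these two vertices are $O(t+1)$ apart. Hence $d(g,g'')$ and $d(g,g')$ are $O(t+1)$. ∎

## 3. Necessity when the quotients are one-ended

From now on $q,q'$ denote the maps $\bar q,\bar q'$ between $X$ and $X'$, and $\lambda,u$ refer to this $q$. Put $u_c(x)=u(c,x)$. The groups $Q$ and $P$ are finitely presented, so Lemma 1 applies with trivial subgroups.

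**Proposition 4 (leaves are preserved).** *If $Q$ is one-ended, there is a map $\alpha$ on configurations with $q(c,x)\approx(\alpha(c),u_c(x))$. In particular, the maps $u_c:Q\to P$ are quasi-isometric embeddings with uniform constants.*

*Proof.* Fix $c$ and identify its leaf with $Q$. By Lemma 1(b), each counter has a primitive $\phi_{y,\eta}:Q\to\mathbb Z_m$ on this leaf. If the counter vanishes on the leaf, take $\phi_{y,\eta}=0$.

Otherwise, by Lemma 1(a), the edges of the leaf on which it is nonzero lie in a ball $B(x_0,K)$, where $K=O(1)$ and $q(c,x_0)\approx(\eta,y)$. The complement of this ball has exactly one infinite component. That component contains everything outside $B(x_0,K')$, with $K'$ independent of $x_0$ by homogeneity. Normalise $\phi_{y,\eta}$ to vanish on it. In both cases,
$$\phi_{y,\eta}(x)\ne0\ \Longrightarrow\ q(c,x)\approx(\eta,y).\tag{1}$$

So for each $x$ only finitely many $\phi_{y,\eta}(x)$ are nonzero. Since $\sum_\eta\omega_{y,\eta}(v,w)=\lambda_w(y)-\lambda_v(y)$, the quantity
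$$\alpha(c)(y):=\lambda_{(c,x)}(y)-\sum_\eta\phi_{y,\eta}(x)$$
does not depend on $x$. By (1), it differs from $\lambda_{(c,x)}(y)$ only when $y\approx u_c(x)$. ∎

For the rest of this section, both $Q$ and $P$ are one-ended.

**Proposition 5.** *The map $\alpha$ is a bijection, and there are maps $\beta,\beta'$ with*
$$q(c,x)\approx(\alpha(c),\beta(x)),\qquad q'(\xi,y)\approx(\alpha^{-1}(\xi),\beta'(y)).$$

*Proof.* Let $\alpha'$ be given by Proposition 4 for $q'$. For every $x$, the configurations $c$ and $\alpha'\alpha(c)$ agree outside a ball of bounded radius about $x$. As $Q$ is infinite, they are equal. By symmetry $\alpha'=\alpha^{-1}$.

Put $\Delta_x(c)=\alpha(c+\delta_x)-\alpha(c)$. This is nonzero. It is supported at bounded distance from both $u_c(x)$ and $u_{c+\delta_x}(x)$. We have
$$\Delta_x(c+\delta_z)-\Delta_x(c)=\Delta_z(c+\delta_x)-\Delta_z(c).$$
Any term on the left and any term on the right involve a common configuration $c'$, so they are supported near $u_{c'}(x)$ and $u_{c'}(z)$ respectively. By Proposition 4, there is $L=O(1)$ such that these supports are disjoint whenever $d(x,z)>L$. Both sides then vanish.

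Thus $\Delta_x(c)=\Delta_x(c^x)$, where $c^x$ is the part of $c$ inside $B(x,L)$. Since this configuration is nonzero,
$$u_c(x)\approx u_{c^x}(x)\approx u_0(x).$$
Take $\beta=u_0$, and argue symmetrically for $q'$. ∎

By Lemma 3, $\beta$ is induced by a quasi-isometry of pairs. It remains to count.

Changing lamp $x$ of $c$ changes $\alpha(c)$ only near $\beta(x)$. Changing lamp $y$ of $\xi$ changes $\alpha^{-1}(\xi)$ only at points $x$ with $\beta(x)\approx y$. So there is $K$ such that, for every finite $Y\subset P$:

- $\alpha^{-1}\big(\mathbb Z_m^{Y^{+K}}\big)$ is a union of cosets of $\mathbb Z_n^{\beta^{-1}Y}$;
- $\alpha\big(\mathbb Z_n^{\beta^{-1}(Y^{+K})}\big)$ is a union of cosets of $\mathbb Z_m^Y$.

Therefore
$$n^{|\beta^{-1}Y|}\ \text{ divides }\ m^{|Y^{+K}|},\qquad m^{|Y|}\ \text{ divides }\ n^{|\beta^{-1}(Y^{+K})|}.$$
In particular $n$ and $m$ have the same prime divisors. Let $n_p,m_p$ be the exponents of such a prime $p$ in $n,m$. The set $Y^{+K}\setminus Y$ and its preimage under $\beta$ have $O(|\partial Y|)$ elements. Hence
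$$\big|\,n_p|\beta^{-1}Y|-m_p|Y|\,\big|=O(|\partial Y|).\tag{2}$$

If $Q$ is amenable, so is $P$. Applying (2) to Følner sets shows that $m_p/n_p$ does not depend on $p$. Write it as $s/r$ in lowest terms. Then $n=k^r$ and $m=k^s$ for an integer $k$, and (2) says that $\beta$ is quasi-$\frac sr$-to-one. This proves necessity.

## 4. Sufficiency

No assumption on ends is needed here. Let $f$ be a quasi-isometry of pairs as in the theorem, with quasi-inverse $f'$ and induced map $\beta$. In both cases $n,m$ have the same prime divisors and (2) holds. In the amenable case this is the hypothesis. In the non-amenable case it follows from $|Y|=O(|\partial Y|)$.

Let $I_j$ be the complete graph on $\{1,\dots,j\}$. For each prime $p\mid n$, consider the quasi-isometry of Cartesian products
$$Q\times I_{n_p}\to P\times I_{m_p},\qquad(x,i)\mapsto(\beta(x),1).$$
For a finite subset $Z$ of the target, let $Y=\{y:(y,1)\in Z\}$. The preimage of $Z$ has $n_p|\beta^{-1}Y|$ points, and $|\partial Y|\le|\partial Z|$. Each partly filled copy of $I_{m_p}$ contains a point of $\partial Z$, so $\big||Z|-m_p|Y|\big|\le m_p|\partial Z|$. By (2) the map is quasi-one-to-one. By Whyte's theorem it is at bounded distance from a bijection $\sigma_p$.

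The graph $W$ uses the lamp alphabet only as a pointed set, so identify $\mathbb Z_n$ with $\prod_p(\mathbb Z_p)^{n_p}$. A configuration becomes a family of finitely supported maps $c_p:Q\times I_{n_p}\to\mathbb Z_p$, and likewise for $W'$. Define a bijection $\alpha$ by $\alpha(c)_p=c_p\circ\sigma_p^{-1}$.

Changing lamp $\bar g$ changes $\alpha(c)$ only near $\beta(\bar g)\approx\overline{f(g)}$, and symmetrically for $\alpha^{-1}$. Hence the maps
$$(c,g)\mapsto(\alpha(c),f(g)),\qquad(\xi,h)\mapsto(\alpha^{-1}(\xi),f'(h))$$
are Lipschitz. They are quasi-inverse, so $W$ and $W'$ are quasi-isometric.

**This completes the proof of Dumoncel's theorem.** ∎

## 5. Removing the separation hypothesis

It remains to prove necessity when a quotient has more than one end. We keep the quasi-isometry $q:X\to X'$. Since $E\wr Q$ is amenable exactly when $Q$ is, the groups $Q$ and $P$ are both amenable or both non-amenable.

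### 5.1 Infinitely many ends: positions

Suppose that one of the quotients, say $P$, has infinitely many ends. Then $Q$ and $P$ are non-amenable, so both have exponential growth.

By Stallings' theorem [St], $P$ acts minimally on a tree $T$, neither a point nor a line, with one orbit of edges and finite edge stabilisers. An orbit map $\tau:P\to T$ is Lipschitz and has two further properties.

- For an edge $e$ of $T$, only finitely many edges of $P$ have endpoints mapped to opposite sides of $e$. Call their union the *gate* of $e$. Gates are translates of one another, so they have uniformly bounded diameter.
- There are three rays $\rho_1,\rho_2,\rho_3$ in $P$, starting at $1$, whose images are quasi-geodesics converging to distinct ends of $T$. They are obtained by following powers of hyperbolic elements.

Put $\theta(v)=\tau(u(v))$. For $v=(c,x)$ write $v+a=(c+a,x)$. The map $v\mapsto v+a$ is an isometry of $X$.

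**Lemma 6.** *For all $v,v'\in X$,*
$$d_T(\theta(v),\theta(v'))=O\big(1+d(\pi v,\pi v')+d(v,v')^{8/9}\big).$$

*Proof.* By moving $v'$ within its leaf, we may assume $\pi v=\pi v'=x$. Order $Q$ by distance from $x$, and let $A_j$ consist of the first $j^5$ points. By exponential growth, $A_j\subset B(x,O(\log j))$. Below, $j\ge j_0$ for a large constant $j_0$.

*Step 1: concentration.* For uniformly random $a\in\mathbb Z_n^{A_j}$, there is a vertex $\zeta_j(v)\in T$ with
$$\Pr\big(d_T(\theta(v+a),\zeta_j(v))>j^3\big)\le j^{-6}.\tag{3}$$

We use McDiarmid's inequality [McD]: if a function $\varphi$ of $l$ independent variables changes by at most $L$ when one variable changes, then
$$\Pr(|\varphi-\mathbb E\varphi|\ge t)\le2\exp\!\big(-2t^2/(lL^2)\big).$$

Let $\zeta_j(v)$ be a centroid of the law of $\theta(v+a)$, so each component of its complement has mass at most $1/2$. By repeatedly merging the two lightest, group the components of positive mass into at most three classes, each of mass at most $1/2$. For each class, let $\varphi(a)$ equal $d_T(\theta(v+a),\zeta_j(v))$ if $\theta(v+a)$ lies in that class, and $0$ otherwise.

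Apply the inequality with $l=j^5$, $L=O(\log j)$ and $t=j^3/2$. Its right side is less than $j^{-6}/3$. Since $\varphi$ vanishes with probability at least $1/2$, we get $\mathbb E\varphi<j^3/2$. Now (3) follows.

*Step 2: if $v,v'$ have position $x$ and $d(v,v')\le j^{9/2}$, then $d_T(\zeta_j(v),\zeta_j(v'))\le5j^3$.*

Otherwise some edge $e$ separates the balls of radius $2j^3$ about these two vertices. Choose independent uniform $a,b\in\mathbb Z_n^{A_j}$, and pass from $a$ to $b$ one coordinate at a time, in a fixed order. Every intermediate configuration is uniform. By (3), we can fix $a,b$ differing in at least $j^5/4$ places such that every intermediate configuration $a'$ satisfies
$$d_T(\theta(v+a'),\zeta_j(v))\le j^3,\qquad d_T(\theta(v'+a'),\zeta_j(v'))\le j^3.$$

Each coordinate change costs distance $O(\log j)$. So $q(v+a)$ is joined to $q(v+b)$ by a path whose positions map to one side of $e$. Likewise $q(v'+a)$ is joined to $q(v'+b)$ by a path whose positions map to the other side.

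Consequently, at every lamp where $\lambda_{v+a}$ and $\lambda_{v+b}$ differ, $\lambda_{v'+a}$ and $\lambda_{v'+b}$ agree. Fix a geodesic from $q(v+a)$ to $q(v'+a)$, and one from $q(v+b)$ to $q(v'+b)$. Every such lamp is switched along one of the two. Both have length $O(j^{9/2})$, and their tracks in $P$ both meet the gate of $e$.

Running over the two tracks gives a path of length $O(j^{9/2})$ from $q(v+a)$ to $q(v+b)$. This contradicts $d(v+a,v+b)\ge j^5/4$.

*Step 3: chaining.* Write a uniform $a\in\mathbb Z_n^{A_{j+1}}$ as $a'+a''$, with $a'$ supported in $A_j$ and $a''$ outside it. Then $d(v,v+a'')=O(j^4\log j)\le j^{9/2}$. By (3), with positive probability $\theta(v+a)$ is within $(j+1)^3$ of both $\zeta_{j+1}(v)$ and $\zeta_j(v+a'')$. Step 2 now gives
$$d_T(\zeta_j(v),\zeta_{j+1}(v))=O(j^3).$$

Since $\theta(v)\approx\zeta_{j_0}(v)$, summing yields $d_T(\theta(v),\zeta_j(v))=O(j^4)$, and likewise for $v'$. Apply Step 2 with the least $j\ge j_0$ such that $j^{9/2}\ge d(v,v')$. ∎

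**Proposition 7.** *If $\pi v=\pi v'$, then $u(v)\approx u(v')$.*

*Proof.* Write $v'=v+a$ and $q(v)=(\xi,y)$. The map $\Psi(w)=q(q'(w)+a)$ is a self-quasi-isometry of $X'$ with constants independent of $a$, and $\Psi(q(v))\approx q(v')$. Put $w_i(l)=(\xi,y\rho_i(l))$.

The vertices $q'(w_i(l))$ and $q'(w_i(l))+a$ have the same position. Their distance is at most $d(v,v')+O(l+1)$. By Lemma 6, $\tau\pi\Psi(w_i(l))$ is at distance $o(l)$ from $\tau(y\rho_i(l))$ as $l\to\infty$. So the two sequences converge to the same end.

Fix, once and for all, disjoint half-trees $T_1,T_2,T_3$ containing the ends of the rays $\tau\rho_i$. The common starting point of the three sequences $\tau\pi\Psi(w_i(l))$ lies in at most one $yT_i$. So two of the sequences $\pi\Psi(w_i(l))$ pass at bounded distance from the gates of the edges bounding their half-trees. These gates are at bounded distance from $y$. Thus, for some $i\ne i'$ and some $l,l'$,
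$$\pi\Psi(w_i(l))\approx y\approx\pi\Psi(w_{i'}(l')).$$

Apply Lemma 6 to a quasi-inverse of $\Psi$, at the vertices $\Psi(w_i(l))$ and $\Psi(w_{i'}(l'))$. Since $\tau\rho_i$ and $\tau\rho_{i'}$ diverge linearly, we get $l+l'=O(1+(l+l')^{8/9})$. Hence $l=O(1)$, and
$$u(v')\approx\pi\Psi(w_i(0))\approx\pi\Psi(w_i(l))\approx y .\qquad∎$$

So $u\approx\beta\pi$, where $\beta=u_0$ is coarsely onto. If $Q$ were one-ended, Proposition 4 would make $\beta$ a quasi-isometry onto $P$, which is impossible. Being non-amenable, $Q$ therefore has infinitely many ends. Proposition 7 then applies to $q'$ as well, so $q$ preserves positions. Lemma 3 supplies the quasi-isometry of pairs.

### 5.2 Infinitely many ends: primes

Section 4, applied to $\beta'$ with trivial subgroups, gives a quasi-isometry $F\wr P\to F\wr Q$ that acts on positions by $\beta'$. Composing with it, we may assume $P=Q$ and $\beta=\mathrm{id}$.

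Put $\alpha_x(c)=\lambda_{(c,x)}$. There is $K$ with the following properties.

(i) If $A\subset Q$ is connected, $x,x'\in A$, and $c=c'$ outside $A$, then $\alpha_x(c)=\alpha_{x'}(c')$ outside $A^{+K}$.

(ii) The map $\alpha_x$ is at most $K$-to-one, and its image meets every coset of $\mathbb Z_m^{B(x,K)}$.

For (i), join $(c,x)$ to $(c',x')$ by a path with positions in $A$. Property (ii) holds because $q$ is a quasi-isometry with $q(c,x)\approx(\alpha_x(c),x)$.

Choose $r_0$ so that removing a ball of radius $r_0$ from $Q$ leaves at least three infinite components. Call such components *branches*. Each branch contains two disjoint branches, cut off by a ball deep inside it. So there are arbitrarily many pairwise disjoint branches.

For a branch $U$ cut off by $B(z,r_0)$, put $U^-=U\setminus B(z,r_0+K)$. The set $Q\setminus U$ is connected. So by (i), for $x\notin U$ the restriction $\alpha_x(c)|_{U^-}$ depends only on $c|_U$. This defines a map
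$$\alpha_U:\mathbb Z_n^U\to\mathbb Z_m^{U^-}.$$
Let $\nu_U(\xi)=|\alpha_U^{-1}(\xi)|$. By (i) with $A=U\cup B(z,r_0)$, for $c\in\mathbb Z_n^U$ the value $\alpha_U(c)$ determines $\alpha_z(c)$ outside $B(z,r_0+K)$. So (ii) gives $\nu_U\le J$, with $J$ independent of $U$.

**Claim.** *For some branch $U$, the function $\nu_U$ is a positive constant.*

*Proof.* Take disjoint branches $U_1,\dots,U_l$ and a point $x$ outside them. Let $A$ be their union with a ball about $x$ containing all their defining balls. The set $Y=A^{+K}\setminus\bigcup_iU_i^-$ is finite and contains $B(x,K)$.

Given $\xi_i\in\mathbb Z_m^{U_i^-}$, count the configurations $c$ with $\alpha_x(c)\in\sum_i\xi_i+\mathbb Z_m^Y$. The conditions are that $\alpha_{U_i}(c|_{U_i})=\xi_i$ for each $i$, and that $\alpha_x(c)=0$ outside $A^{+K}$. By (i), the last condition involves only the values of $c$ outside $A$. So the count is $\nu_0\prod_i\nu_{U_i}(\xi_i)$, with $\nu_0$ independent of the $\xi_i$.

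By (ii), the count lies between $m^{|Y|-|B(x,K)|}$ and $Km^{|Y|}$. Hence every $\nu_{U_i}$ is positive, and
$$\prod_{i=1}^l\frac{\max\nu_{U_i}}{\min\nu_{U_i}}\le Km^{|B(x,K)|}.$$
A non-constant $\nu_{U_i}$ contributes a factor of at least $1+1/J$. Taking $l$ large proves the claim. ∎

Let $\nu_U\equiv\nu$, and choose $Z\subset U$ with $|Z|=\nu$. Take a finite connected set $A$ containing $Z$ and a point outside $U$, and put $Y=A^{+K}\cap U^-$. The set $\alpha_U^{-1}(\mathbb Z_m^Y)$ has $\nu m^{|Y|}$ elements. By (i) it is a union of cosets of $\mathbb Z_n^Z$. So $n^\nu$ divides $\nu m^{|Y|}$.

Since $p^\nu>\nu$ for every prime $p$, every prime dividing $n$ divides $m$. The converse follows by symmetry.

### 5.3 Two ends

Finally, suppose that neither quotient has infinitely many ends, and that one of them, say $P$, has two. If $Q$ were one-ended, Proposition 4 would embed it quasi-isometrically in $\mathbb Z$, which is impossible. So both are two-ended. Here, and only here, we use the following theorem.

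> **Eskin–Fisher–Whyte** [EFW, Theorem 1.2 and §2]. Let $E_1,F_1$ be non-trivial finite groups. Every quasi-isometry $E_1\wr\mathbb Z\to F_1\wr\mathbb Z$ preserves positions (it is height-respecting up to bounded error). If one exists, then $|E_1|$ and $|F_1|$ are powers of a common integer.

Choose infinite cyclic subgroups of $Q$ and $P$, of finite indices $i$ and $j$. Their preimages in $E\wr Q$ and $F\wr P$ are $E^i\wr\mathbb Z$ and $F^j\wr\mathbb Z$. So $q$ preserves positions, and $n=k^r$, $m=k^s$ for some $k,r,s$. By Lemma 3, it remains to show that $\beta$ is quasi-$\frac sr$-to-one.

Let $A\subset Q$ be finite and connected, with $x\in A$. The map $q$ is boundedly-to-one on the $n^{|A|}$ vertices $(c,x)$ with $c\in\mathbb Z_n^A$. Their images have position near $\beta(x)$ and share one configuration outside $\beta(A)^{+K}$, where $K=O(1)$. Hence
$$r|A|\le s|\beta(A)^{+K}|+O(1),$$
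and symmetrically for $q'$.

Fix a surjective quasi-isometry $\chi:P\to\mathbb Z$, and call the preimage of a finite interval a *slab*. For a slab $Y$, neighbourhoods of $Y$ and $\beta^{-1}Y$ of a large fixed radius are connected and contain only $O(1)$ extra points. The two inequalities therefore give
$$\big|\,r|\beta^{-1}Y|-s|Y|\,\big|=O(1).$$
An arbitrary finite $Y$ differs in $O(|\partial Y|)$ points from $\chi^{-1}\chi(Y)$, which is a disjoint union of $O(|\partial Y|)$ slabs. So $\beta$ is quasi-$\frac sr$-to-one. This proves the theorem in all cases. ∎
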